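\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dfc}{\operatorname{def}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\artanh}{\operatorname{artanh}}

\title{On the Resolution Limit of Total Variation Regularization\\ for Arbitrary Signed Spike Trains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Total variation minimization recovers spikes from low-pass measurements when they are well separated, or when they all have the same sign. We determine its resolution limit for the measures in between. To every spike train we attach a number $\sigma$, defined by an extremal problem for logarithmic potentials. For real amplitudes, the smallest cutoff frequency that allows exact recovery is $\sigma+O(\sigma^{2/3}\Delta^{-1/3})$, where $\Delta$ is the distance between spikes of opposite signs. The estimate is uniform in the number of spikes, and spikes of the same sign may be arbitrarily close. It gives the limit of every real measure up to an absolute constant, and with the sharp constant when $\sigma\Delta\to\infty$. The achievability part also holds for complex amplitudes and multiple snapshots. We deduce a geometric recovery criterion, of Beurling--Malliavin type, which is necessary and sufficient up to a constant. We also obtain an exact phase transition when the number of spikes is proportional to the bandwidth, and a closed-form resolution limit for two clusters.
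\end{abstract}

\section{Introduction}

Spike deconvolution is the problem of locating point sources from their image through a band-limited point spread function (PSF). The standard convex approach minimizes the total variation (TV) norm over measures. Its success is well understood in two extreme situations. Sources with arbitrary signs are recovered if all of them are separated \cite{CFG,FG}, and positive sources are recovered with no separation \cite{DCG}. Neither theory applies to a signal that has both clusters and changes of sign.

This paper asks how much bandwidth TV minimization needs for a given measure, and answers the question without any assumption on the number or the arrangement of the sources.

\subsection{Observation model}

Let $\T=\R/\mathbb Z$. The ground truth is
\[
\mu_\star=\sum_{j=1}^s c_j\delta_{t_j},\qquad c_j\in\C^L\setminus\{0\},
\]
where the $t_j\in\T$ are distinct and $L$ is the number of snapshots. The \emph{sign} of a spike is $u_j=c_j/|c_j|$, where $|\cdot|$ is the Euclidean norm. We say that $\mu_\star$ is \emph{real} if $L=1$ and all the $c_j$ are real. Given a cutoff frequency $n$, we observe
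\[
z=\Phi_g(\mu_\star)+w,\qquad \Phi_g(\mu)=\Big(g_k\int_\T e^{-2\pi ikt}\,d\mu(t)\Big)_{|k|\le n},
\]
where $g_k\neq0$ are the Fourier coefficients of the PSF and $\|w\|_2\le\eta$.

\subsection{Reconstruction by total variation minimization}

Without noise, the TV estimator solves
\begin{equation}\label{eq:TV}
\min_\mu\ \|\mu\|_{\rm TV}\quad\text{subject to}\quad\Phi_g(\mu)=\Phi_g(\mu_\star).
\end{equation}
With noise, the Beurling-LASSO estimator $\hat\mu_\lambda$ minimizes $\frac12\|z-\Phi_g(\mu)\|_2^2+\lambda\|\mu\|_{\rm TV}$.

\subsection{Resolution limit of a spike train}

The \emph{resolution limit} $n_\star=n_\star(\mu_\star)$ is the smallest $n$ for which $\mu_\star$ is the unique solution of \eqref{eq:TV}. It depends on the locations and the signs only, and recovery persists for all $n\ge n_\star$.

A \emph{transition} is an open arc between two consecutive spikes with different signs. Measures without transitions are recovered as soon as $n\ge s$ \cite{DCG}, so we assume that transitions exist. We write $\Delta\le1/2$ for the length of the shortest one. This is the distance between spikes of \emph{different} signs, and it can be much larger than the minimal separation.

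\subsection{Overview of the main result}

Place a unit charge on each spike, regardless of its sign. The logarithmic potential of these charges is $-\infty$ at the spikes. We may add more positive charge anywhere, with the aim of moving the global maximum of the potential into a prescribed transition. Let $\sigma$ be the total charge needed for the most difficult transition.

\begin{thm}[main result, informal statement]
For every real measure, $n_\star$ and $\sigma$ agree up to an absolute constant, and
\[
n_\star=\sigma\big(1+O((\sigma\Delta)^{-1/3})\big).
\]
The upper bound on $n_\star$ holds for all amplitudes and any number of snapshots.
\end{thm}

The number $\sigma$ is homogeneous in the charges, is stable under perturbations, and can be computed in cases of interest. Table~\ref{tab} lists some consequences.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|}
\hline
Configuration & Resolution limit\\ \hline\hline
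Minimal separation $d$, and $\Delta/d\to\infty$ & $n_\star\le(1+o(1))/d$\\ \hline
Cluster of $m\to\infty$ positive spikes, one negative spike at distance $D$ & $n_\star\sim m/\sin\pi D$\\ \hline
Two opposite clusters of $m\to\infty$ spikes, at a small distance $D$ & $n_\star\approx0.8438\,m/D$\\ \hline
Negative spike at $0$, clusters of $m_k$ positive spikes at $4^{-k}$ & $n_\star\asymp(\sum_k16^km_k^2)^{1/2}$\\ \hline
\end{tabular}
\caption{Resolution limits obtained in Section~\ref{sec:ext}.}\label{tab}
\end{table}

\subsection{Connections to related works}

Cand\`es and Fernandez-Granda \cite{CFG} proved exact recovery for large $n$ when the minimal separation is at least $2/n$, and the constant was lowered to $1.26$ in \cite{FG}. Necessary conditions based on a pair of opposite spikes appear in \cite{DP,Tang}. Ferreira Da Costa and Dai \cite{FD} constructed supports with separation asymptotic to $1/n$ on which some sign pattern is not recovered. These results concern the worst case over a class of measures, and do not give the limit of an individual measure with many spikes.

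For positive measures, exact recovery is treated in \cite{DCG} and stability under a Rayleigh regularity condition in \cite{MC}. Denoyelle, Duval and Peyr\'e \cite{DDP} analyze one collapsing positive cluster, and mention several clusters as a possible extension. Duval and Peyr\'e \cite{DP} showed that support stability follows from the non-degeneracy of the minimal norm certificate. Ferreira Da Costa and Chi \cite{FC}, whose work is our starting point, derived from it a PSF-dependent separation for two close spikes, and asked about the role of multiple snapshots. Information-theoretic limits for close sources \cite{BGY,HLW} concern all estimators and are a different question. We know of no earlier geometric condition that is both necessary and sufficient for TV recovery of general signed measures, even up to a constant.

Our proofs borrow several classical ideas. For a single multiple charge, the extremal problem is that of polynomials with a prescribed zero \cite{LSV}. Replacing a measure by the barycenters of its unit pieces is standard in weighted approximation \cite{Totik}. The zero count in Lemma~\ref{lem:step} goes back to Chebyshev, Markov and Stieltjes; see \cite{LV} for trigonometric versions. The sum in Definition~\ref{def:beta} is the one that distinguishes short from long systems of intervals in the Beurling--Malliavin theorem \cite{BM}, whose links with potential theory are developed in \cite{Koosis,Khab}.

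\subsection{Organization of the paper}

Section~\ref{sec:pre} collects background material and Section~\ref{sec:main} states the main theorems. Section~\ref{sec:proof} proves the formula for $n_\star$. Section~\ref{sec:ext} derives explicit limits and treats noise, and Section~\ref{sec:concl} concludes. The remaining proofs are in the appendices.

\section{Prerequisites}\label{sec:pre}

\subsection{Mathematical notations}

The letters $c$ and $C$ denote positive absolute constants, and $A\asymp B$ means $cB\le A\le CB$. We write $dt$ for Lebesgue measure, $|I|$ for the length of an arc, and $|t-x|$ for the distance on $\T$. Polynomials are trigonometric, with period $1$. The counting measure of the spikes is $\nu=\sum_j\delta_{t_j}$. For an open arc $J$, we denote by $J^h$ the set of points at distance at least $h$ from $\T\setminus J$.

A \emph{square of order $m$} is a positive multiple of $\prod_{i=1}^m\sin^2\pi(t-z_i)$ with real $z_i$. It is a polynomial of degree $m$. It is \emph{$J$-free} if no $z_i$ lies in $J$.

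\subsection{Dual certificates}

We use the following standard consequence of duality; see \cite{CFG,DP}, and \cite{LC} for $L>1$. The measure $\mu_\star$ solves \eqref{eq:TV} if and only if there is a $\C^L$-valued polynomial $Q$ of degree at most $n$ with
\begin{equation}\label{eq:cert}
Q(t_j)=u_j\quad(1\le j\le s),\qquad |Q|\le1\ \text{ on }\T .
\end{equation}
If in addition $|Q|<1$ away from the spikes, the solution is unique.

\subsection{Logarithmic potentials}

For $y\ge0$, let $\Lambda_y(t)=\log|2\sin\pi(t+iy)|=\pi y-\sum_{k\ge1}k^{-1}e^{-2\pi ky}\cos2\pi kt$. The potential of a finite positive measure $\rho$ is $U^\rho=\Lambda_0*\rho$. It is integrable and upper semicontinuous, and it does not change when a multiple of $dt$ is added to $\rho$. The logarithm of a square is $2U^{\sum\delta_{z_i}}$ plus a constant.

The Poisson kernel $P_y$ of $\T$ satisfies $P_y(t)\ge y/(\pi(t^2+y^2))$. Since $\Lambda_0\le\Lambda_y=P_y*\Lambda_0+\pi y$, we have
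\begin{equation}\label{eq:poisson}
U^\rho\le\Lambda_y*\rho=P_y*U^\rho+\pi y\,\rho(\T).
\end{equation}
From $\Lambda_y''(t)=-\Re\sum_{k\in\mathbb Z}(t+k+iy)^{-2}$ we also get $\|\Lambda_y''\|_{L^1}\le\pi/y$.

Finally, we recall \emph{balayage} \cite[Section II.4]{ST}. Let $\Gamma$ be a proper closed arc of positive length. For every $\rho$ there is a positive measure $\rho_1\ge\rho|_\Gamma$ on $\Gamma$, with the same mass as $\rho$, and a constant $b$, such that $U^{\rho_1}\ge U^\rho+b$ on $\T$ with equality on $\Gamma$.

\section{Main Result}\label{sec:main}

\begin{defn}[Critical mass]
The \emph{deficit} of a positive measure $\rho$ on a set $A$ is $\dfc_A(\rho)=\sup_\T U^\rho-\sup_AU^\rho$. For an open arc $J$ and a finite positive measure $\omega$, let
\[
\sigma_J(\omega)=\inf\{\rho(\T):\ \rho\ge\omega,\ \dfc_J(\rho)=0\}.
\]
The \emph{critical mass} of $\mu_\star$ is $\sigma=\max_J\sigma_J(\nu)$, where $J$ ranges over the transitions.
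\end{defn}

Note that $\sigma\ge s$ and that $\sigma_J(a\omega)=a\sigma_J(\omega)$ for $a>0$.

\begin{thm}[Resolution limit of TV minimization]\label{thm:main}
There is an absolute constant $C$ with the following properties.
\begin{enumerate}
\item[(i)] If $n\ge\sigma+C\sigma^{2/3}\Delta^{-1/3}$, then $\mu_\star$ is the unique solution of \eqref{eq:TV}. Moreover, \eqref{eq:cert} holds for some $Q$ with $1-|Q(t)|\ge\varepsilon\prod_j\sin^2\pi(t-t_j)$, where $\varepsilon>0$ depends on $\mu_\star$.
\item[(ii)] If $\mu_\star$ is real and solves \eqref{eq:TV}, then $\sigma\le n+Cn^{2/3}\Delta^{-1/3}$.
\item[(iii)] If $\mu_\star$ solves \eqref{eq:TV} and its signs jump by at least $\alpha>0$ in norm across each transition, then $\sigma\le2n+C_\alpha n^{2/3}\Delta^{-1/3}$, where $C_\alpha$ depends only on $\alpha$.
\end{enumerate}
In particular, every real measure satisfies
\begin{equation}\label{eq:main}
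|n_\star-\sigma|\le C\sigma^{2/3}\Delta^{-1/3}\qquad\text{and}\qquad n_\star\asymp\sigma .
\end{equation}
\end{thm}

Parts (i) and (iii) describe the effect of multiple snapshots. Fix the transitions and a lower bound on the jumps, and let $\sigma\Delta\to\infty$. Then complex or vector signs never need more bandwidth than $\sigma$ to leading order, and they save at most a factor $2$.

Up to a constant, potentials can be removed from the statement.

\begin{defn}\label{def:beta}
For a positive measure $\omega$ and $r>0$, let $\Omega_r(\omega)$ be the union of all open arcs $I$ with $\omega(I)>r|I|$. Summing over its connected components $K$, put
\[
\Theta_r(\omega,x)=\sum_K\Big(\frac{|K|}{\dist(x,K)}\Big)^2\in[0,\infty].
\]
Let $\beta$ be the infimum of the $r$ such that $\Theta_r(\nu,x)\le1$ at the midpoint $x$ of every transition.
\end{defn}

\begin{thm}[Geometric criterion]\label{thm:geo}
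We have $\sigma\asymp\beta$. Hence TV minimization recovers $\mu_\star$ when $n\ge C\beta$, and fails on a real $\mu_\star$ when $n\le c\beta$.
\end{thm}

Thus the spikes may be denser than the bandwidth on some arcs. What matters is that the apparent sizes of these arcs, seen from each change of sign, have a small sum of squares. Theorem~\ref{thm:geo} is proved in Appendix~\ref{app:geo}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The argument has four steps.
\begin{enumerate}
\item We show that the critical mass is insensitive to small rearrangements of the charge.
\item We read an almost admissible measure $\rho$ from the critical points of a certificate. This proves (ii) and (iii).
\item Conversely, we turn an admissible $\rho$ into a square that vanishes on the spikes and peaks in a transition. Each such square yields an approximate step function.
\item We add the steps and correct the sum so that it stays in the unit ball. This proves (i).
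\end{enumerate}

\subsection{Stability of the critical mass}

In the next three statements, $J$ is an open arc of length $\ell<1$ and $0<h\le\ell/4$. The proofs are in Appendix~\ref{app:stab}.

\begin{lem}\label{lem:transfer}
Let $\rho,\rho'$ be positive measures of mass at most $r$. Suppose that $\rho'-\rho=\Psi''+b\,dt$ as distributions, with $\Psi$ bounded and $b\in\R$. For every $x$ within distance $h$ of $J$,
\[
\dfc_{J^h}(\rho')\le C\big(\sup U^\rho-U^\rho(x)+rh+\|\Psi\|_\infty/h\big).
\]
\end{lem}

\begin{lem}\label{lem:cheb}
For every integer $p\ge1$ there is a $J$-free square $B$ of order $p$ with $B\le1$ off $J$ and $B\ge\frac14e^{2p\sqrt{h\ell}}$ on $J^h$. Consequently, every positive measure $\rho$ satisfies
\begin{equation}\label{eq:boost}
\sigma_J(\rho)\le\rho(\T)+\dfc_{J^h}(\rho)/\sqrt{h\ell}.
\end{equation}
\end{lem}

\begin{prop}\label{prop:count}
Let $\omega,\rho$ be positive measures with $\rho(\T)\le r$. If $\omega(I)\le\rho(I)+1$ for every arc $I$ of length at most $h$, then
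\[
\sigma_J(\omega)\le r+\frac Ch+C\,\frac{\dfc_J(\rho)+rh}{\sqrt{h\ell}} .
\]
\end{prop}

We also need the bound
\begin{equation}\label{eq:low}
\sigma\Delta\ge1/(\pi e).
\end{equation}
To prove it, let $J$ be a transition of length $\Delta$ with endpoint $t_j$, and let $\rho\ge\nu$ have mass $r$. For $x\in J$, keeping only the atom at $t_j$ gives
\[
\Lambda_y*\rho(x)-U^\rho(x)\ge\Lambda_y(x-t_j)-\Lambda_0(x-t_j)\ge\log(y/\Delta).
\]
By \eqref{eq:poisson}, $\dfc_J(\rho)\ge\log(y/\Delta)-\pi ry$. The choice $y=1/(\pi r)$ proves \eqref{eq:low}.

\subsection{From a certificate to a potential}

Let $Q$ satisfy \eqref{eq:cert}, and let $J=(a,b)$ be a transition of length $\ell\ge\Delta$. Put $R=\Re\langle Q,v\rangle$, where $v$ is the unit vector in the direction of $Q(b)-Q(a)$. Then $|R|\le1$ and $R(b)-R(a)\ge\alpha$, with $\alpha=2$ in the real case. Bernstein's inequality gives $|R'|\le2\pi n$. Applied to the shortest transition, this shows that $n\Delta\ge\alpha/(2\pi)$.

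Factor $|R'(t)|$ as a constant times at most $2n$ terms $|e^{2\pi it}-\zeta_i|$. Up to an additive constant, the logarithm of each term is the potential of a probability measure. This measure is a Dirac mass if $|\zeta_i|=1$, and a Poisson kernel otherwise. Hence $\log|R'|=U^Z+\text{const}$, where $Z\ge0$ has mass at most $2n$ and dominates the counting measure of the real zeros of $R'$. Since $\sup_J|R'|\ge\alpha/\ell$,
\[
\dfc_J(Z)\le\log(2\pi n\ell/\alpha)\le3(2\pi n\ell/\alpha)^{1/3}.
\]

Let $h=\frac\Delta4\big(\frac{\alpha}{2\pi n\Delta}\big)^{2/3}\le\Delta/4$. All spikes in an arc $I$ of length at most $h$ have the same sign, so $R$ takes the same value on them. Rolle's theorem gives $Z(I)\ge\nu(I)-1$. In the real case $R=\pm1$ on the spikes, so they are zeros of $R'$ as well, and $Z(I)\ge2\nu(I)-1$.

Apply Proposition~\ref{prop:count} with $\rho=Z/2$ and $r=n$ in the real case, and with $\rho=Z$ and $r=2n$ in general. Each of the error terms
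\[
1/h,\qquad n\sqrt{h/\ell},\qquad(n\ell)^{1/3}/\sqrt{h\ell}
\]
is at most $C_\alpha n^{2/3}\Delta^{-1/3}$. This proves (ii) and (iii).

\subsection{From a potential to a step function}

In the next two lemmas, $J=(a,b)$ has length at most $1/2$ and $0<h\le|J|/4$. The proofs are in Appendices~\ref{app:disc} and~\ref{app:step}.

\begin{lem}\label{lem:disc}
Suppose that $J$ contains no spike, $\rho\ge\nu$, $\rho(\T)\le r$ and $\dfc_J(\rho)=0$. Then there is a $J$-free square $A$ of order at most $r+2/h$ that vanishes on the spikes and satisfies
\[
\max_\T A=1,\qquad\max_{J^h}A\ge e^{-C(1+rh)}.
\]
\end{lem}

\begin{lem}\label{lem:step}
Let $G$ be a $J$-free square of order at most $m$, with $\sup_JG=1$ and $G<1/2$ off $J$. There is a function $H:\R\to\R$ such that $H(t)-t$ is a polynomial of degree at most $m$, and:
\begin{enumerate}
\item[(a)] $|H-1|\le G$ on $[b,a+1]$, and $H$ increases on $J$ with values in $(0,1)$;
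\item[(b)] there is an interval $I\subset J$ of length $h$, containing the point where $H=1/2$, on which $\min(H,1-H)\ge e^{-C_1(1+mh)}$. Here $C_1\ge1$ is an absolute constant.
\end{enumerate}
\end{lem}

\subsection{Construction of the certificate}

Let $M_0=\max(2,C_1)$, and set
\[
r=\max(\sigma+1,\,M_0^3/\Delta),\qquad h=\Delta^{1/3}r^{-2/3},\qquad M=rh=(r\Delta)^{1/3}\ge M_0 .
\]
Then $\Delta=M^2h\ge4h$ and $\sqrt{h\Delta}=Mh$.

\paragraph{Localized squares.}
For each transition, choose $\rho\ge\nu$ with mass at most $r$ and deficit zero on that transition. The transition is a finite union of open subarcs of length $\Delta$, and the deficit vanishes on one of them. Denote the chosen subarcs by $J_k=(a_k,b_k)$, $1\le k\le k_0$, in cyclic order, with $b_{k_0}\le a_1+1$. We attach three $J_k$-free squares to each of them.
\begin{itemize}
\item $A_k$ is given by Lemma~\ref{lem:disc}.
\item $B_k$ is given by Lemma~\ref{lem:cheb} with $p=\lceil\kappa/h\rceil$, where $\kappa$ is an absolute constant fixed below.
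\item $F_k$ is the Fej\'er kernel $\big(\frac{\sin\pi qt}{q\sin\pi t}\big)^2$ with $q=\lfloor1/\Delta\rfloor$, translated to the center of $J_k$.
\end{itemize}
We have $F_k\ge4/\pi^2$ on $J_k$. The Fej\'er kernel is at most $\min(1,\Delta^2/t^2)$ and the centers are $\Delta$-separated, so $\sum_kF_k\le6$.

Let $G_k$ be the product $A_kB_kF_k$, normalized so that $\sup_{J_k}G_k=1$. Its order is at most $m=r+(\kappa+4)/h$. Before normalization, its supremum on $J_k$ is at least $e^{(2\kappa-C_2)M}$, for an absolute constant $C_2>0$. Define
\[
E=e^{-(2\kappa-C_2)M}\Big(\sum_kA_kF_k+\prod_j\sin^2\pi(t-t_j)\Big).
\]
This polynomial has degree at most $m$ and vanishes on the spikes. Since $B_k\le1$ off $J_k$,
\begin{equation}\label{eq:tails}
\sum_{k:\ t\notin J_k}G_k(t)\le E(t).
\end{equation}
Now fix $\kappa=C_1+C_2+7$. From $M\ge\max(2,C_1)$ and $mh=M+\kappa+4$, we get $(2\kappa-C_2)M\ge C_1(1+mh)+4$. Therefore
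\begin{equation}\label{eq:small}
4E\le28\,e^{-(2\kappa-C_2)M}\le e^{-C_1(1+mh)}\le1/2 .
\end{equation}
In particular Lemma~\ref{lem:step} applies to each $G_k$. It gives functions $H_k$ and intervals $I_k\subset J_k$.

\paragraph{Interpolation.}
Let $v_k$ be the common sign of the spikes between $J_k$ and $J_{k+1}$, with $v_0=v_{k_0}$. Put
\[
Q_0=v_0+\sum_k(v_k-v_{k-1})H_k .
\]
The linear parts of the $H_k$ cancel, so $Q_0$ is a polynomial of degree at most $m$. Define $S:\T\to\C^L$ by
\[
S=(1-H_k)v_{k-1}+H_kv_k\ \text{ on }J_k,\qquad S=v_k\ \text{ between }J_k\text{ and }J_{k+1}.
\]
Let $t\in[a_1,a_1+1)$. By Lemma~\ref{lem:step}(a) and the identity $H_k(t+1)=H_k(t)+1$, we have $|H_k(t)-1|\le G_k(t)$ if $t\ge b_k$, and $|H_k(t)|\le G_k(t)$ if $t\le a_k$. Together with \eqref{eq:tails}, this gives
\begin{equation}\label{eq:Q0}
|Q_0-S|\le2E\quad\text{on }\T .
\end{equation}

\paragraph{Correction.}
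On $J_k$, let $\theta_k$ be the continuous function that is $0$ before $I_k$, affine on $I_k$, and $1$ after $I_k$. Define $V$ in the same way as $S$, with $\theta_k$ in place of $H_k$. We claim that
\begin{equation}\label{eq:convex}
|S-4EV|\le1-4E .
\end{equation}
Outside the $J_k$ this is clear, because $S=V$ is a unit vector there. On $J_k$,
\[
S-4EV=\big(1-H_k-4E(1-\theta_k)\big)v_{k-1}+\big(H_k-4E\theta_k\big)v_k .
\]
The two coefficients add up to $1-4E$, so it is enough to check that they are nonnegative. On $I_k$ this follows from Lemma~\ref{lem:step}(b) and \eqref{eq:small}. Before $I_k$ we have $\theta_k=0$ and $0<H_k\le1/2$. After $I_k$ we have $\theta_k=1$ and $1/2\le H_k<1$. This proves \eqref{eq:convex}.

The function $V$ is $(2/h)$-Lipschitz. Convolving it with a Jackson kernel gives a polynomial $\tilde V$ of degree at most $C/h$ with $|V-\tilde V|\le1/4$. Set
\[
Q=Q_0-4E\tilde V .
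\]
By \eqref{eq:Q0} and \eqref{eq:convex},
\[
|Q|\le|S-4EV|+|Q_0-S|+4E|V-\tilde V|\le(1-4E)+2E+E=1-E .
\]
At a spike we have $E=0$ and $S=u_j$, so $Q(t_j)=u_j$.

The degree of $Q$ is at most $r+C/h=r+Cr^{2/3}\Delta^{-1/3}$. By \eqref{eq:low}, we have $r\le\sigma+C/\Delta\le C\sigma$ and $1/\Delta\le C\sigma^{2/3}\Delta^{-1/3}$. Hence the degree is at most $\sigma+C\sigma^{2/3}\Delta^{-1/3}$, which proves (i). Finally, \eqref{eq:main} follows from (i), (ii), \eqref{eq:low} and the bound $n_\star\Delta\ge1/\pi$. \qed

\section{Explicit Limits and Extension to Noisy Data}\label{sec:ext}

\subsection{Rayleigh regular spike trains}

\begin{cor}
Suppose that every arc $I$ contains at most $r|I|+R$ spikes, where $1\le R\le r\Delta$. Then, for all amplitudes and any number of snapshots,
\[
n_\star\le r\Big(1+C\Big(\frac R{r\Delta}\Big)^{1/3}\Big).
\]
\end{cor}

\begin{proof}
Apply Proposition~\ref{prop:count} to $\omega=\nu/R$ and $\rho=(r/R)\,dt$, whose deficit is zero, with $h=\frac14\Delta^{1/3}(R/r)^{2/3}$. By homogeneity, $\sigma$ satisfies the stated bound. Theorem~\ref{thm:main}(i) concludes.
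\end{proof}

For a minimal separation $d$, take $r=1/d$ and $R=1$. The constant $1.26$ of \cite{FG} then becomes $1+O((d/\Delta)^{1/3})$. The constant $1$ cannot be lowered, because $\sigma\ge s$ and a real measure with $d\ll\Delta\ll1$ can have $s\sim1/d$ spikes.

\subsection{Phase transition for many spikes}

\begin{cor}\label{cor:phase}
Let $\mu_i$ be real measures with $s_i\to\infty$ spikes and counting measures $\nu_i$. Suppose that $\nu_i/s_i\to\omega$ weakly, and that the transitions are fixed in number and converge to arcs $J_1,\dots,J_{k_0}$ of positive length. Then
\[
n_\star(\mu_i)/s_i\to\max_k\sigma_{J_k}(\omega).
\]
\end{cor}

\begin{proof}
By \eqref{eq:main} and homogeneity, it is enough to show that $\sigma_{J^{(i)}}(\omega_i)\to\sigma_J(\omega)$ when $\omega_i=\nu_i/s_i$ and $J^{(i)}\to J$. The limit is finite by \eqref{eq:boost}. Write $\omega_i-\omega=\Psi_i''$, where $\Psi_i$ is the convolution of $\omega_i-\omega$ with a fixed continuous function. Weak convergence gives $\|\Psi_i\|_\infty\to0$.

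Let $\rho\ge\omega$ have mass $r$ and $\dfc_J(\rho)=0$. Then $\rho-\omega+\omega_i\ge\omega_i$. For small $h$ and large $i$, Lemma~\ref{lem:transfer} and \eqref{eq:boost} give
\[
\sigma_{J^{(i)}}(\omega_i)\le r+C\big(rh+\|\Psi_i\|_\infty/h\big)\big/\sqrt{h|J^{(i)}|}.
\]
Letting $i\to\infty$ and then $h\to0$ shows that the upper limit is at most $\sigma_J(\omega)$. Exchanging the roles of $(\omega,J)$ and $(\omega_i,J^{(i)})$ gives the reverse inequality.
\end{proof}

For example, draw the locations independently from a density whose support is a finite union of disjoint closed arcs, and give each arc a sign. The hypotheses hold almost surely. Recovery then undergoes a sharp transition at $s/n=1/\max_k\sigma_{J_k}(\omega)$.

\subsection{Clusters}

\begin{cor}\label{cor:two}
Fix $0<D<1/2$. Consider $m$ positive and $m$ negative spikes, the two groups shrinking to two points at distance $D$ as $m\to\infty$. Then $n_\star/m$ tends to the unique root $r=r(D)>2$ of
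\begin{equation}\label{eq:two}
r\artanh\zeta=2\artanh\frac2{r\zeta},\qquad\zeta^2=\sin^2\frac{\pi D}2+\frac4{r^2}\cos^2\frac{\pi D}2 .
\end{equation}
As $D\to0$, we have $Dr(D)\to\frac4\pi\sqrt{x_0^2-1}=0.8438\ldots$, where $x_0\tanh x_0=1$. If the negative group is a single spike, then $n_\star/m\to1/\sin\pi D$.
\end{cor}

The proof is in Appendix~\ref{app:two}.

The contributions of clusters at different scales accumulate. Put one negative spike at $0$, and a sufficiently tight cluster of $m_k\ge1$ positive spikes at $4^{-k}$ for $1\le k\le k_1$. Let $r_0^2=\sum_k16^km_k^2$. By \eqref{eq:K} below, a component $K$ of $\Omega_r(\nu)$ has length comparable to $\nu(K)/r$. Hence $\Theta_r\ge c\,r_0^2/r^2$ at the midpoint of the short transition. For $r\ge Cr_0$, different clusters lie in different components, and $\Theta_r\le Cr_0^2/r^2$ at both midpoints. Theorem~\ref{thm:geo} gives $n_\star\asymp r_0$.

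With $m_k=4^{k_1-k}$ we obtain $n_\star\asymp4^{k_1}\sqrt{k_1}$. Yet every arc $I$ that contains both signs has at most $C4^{k_1}|I|$ spikes. So the largest density of such an arc does not determine the resolution limit, even up to a constant.

\subsection{The Beurling-LASSO estimator}

\begin{cor}
Let $L=1$, and let the PSF be arbitrary.
\begin{enumerate}
\item[(a)] If $n\ge\sigma+C\sigma^{2/3}\Delta^{-1/3}$ and $\lambda=\eta$, then $|\int f\,d(\hat\mu_\lambda-\mu_\star)|\le C_{\mu_\star,g}\|f\|_{C^2}\,\eta$ for all $f\in C^2(\T)$.
\item[(b)] If $\mu_\star$ is real and $n<\sigma-C\sigma^{2/3}\Delta^{-1/3}$, then $\hat\mu_\lambda$ does not converge weakly to $\mu_\star$ along any sequence with $\eta^2/\lambda\to0$. In particular, it is not support stable in the sense of \cite{DP,FC}.
\end{enumerate}
\end{cor}

\begin{proof}
(a) We follow the usual argument \cite{ADG}. Write the certificate as $Q=\Phi_g^*p$, and let $e=\|z-\Phi_g(\hat\mu_\lambda)\|_2$. Comparing the objective at $\hat\mu_\lambda$ and at $\mu_\star$ gives
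\[
\tfrac12e^2+\eta\int(1-|Q|)\,d|\hat\mu_\lambda|\le\tfrac12\eta^2+\eta\|p\|_2(e+\eta).
\]
Thus $e$ and the integral are both $O(\eta)$. Since $n\ge s$, we can match $f$ and $f'$ on the spikes by a polynomial $P$ of degree at most $n$ that depends linearly on these data. By Theorem~\ref{thm:main}(i), $|f-P|\le C_{\mu_\star}\|f\|_{C^2}(1-|Q|)$. Also $\int P\,d(\hat\mu_\lambda-\mu_\star)=O(\|f\|_{C^2}(e+\eta))$. The claim follows.

(b) By Theorem~\ref{thm:main}(ii), a solution $\mu_0$ of \eqref{eq:TV} has $\|\mu_0\|_{\rm TV}<\|\mu_\star\|_{\rm TV}$. Comparing with $\mu_0$ gives $\|\hat\mu_\lambda\|_{\rm TV}\le\|\mu_0\|_{\rm TV}+\eta^2/(2\lambda)$. The norm is weakly lower semicontinuous, so $\hat\mu_\lambda$ cannot converge to $\mu_\star$.
\end{proof}

Part (a) controls the mass and the first moment of the estimate near each spike, and the mass away from the spikes. It does not assert that the estimate has exactly $s$ atoms. That property depends on the PSF through the minimal norm certificate.

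\section{Conclusions}\label{sec:concl}

The bandwidth needed to recover a real spike train by TV minimization is governed by one extremal problem for logarithmic potentials. This gives a geometric recovery criterion for every such measure, and sharp constants when opposite signs are many Rayleigh lengths apart.

Three questions are not settled here. When $\sigma\Delta$ stays bounded, we determine $n_\star$ only up to a constant, so our results say nothing new about the worst-case constant under a minimal separation alone. For complex signs, a factor $2$ remains between the two bounds. Finally, we do not claim that the exponent $1/3$ in the error term is optimal.

\appendix

\section{Proofs of Lemmas \ref{lem:transfer} and \ref{lem:cheb} and Proposition \ref{prop:count}}\label{app:stab}

\paragraph{Lemma \ref{lem:transfer}.}
Let $f=P_h*U^\rho$ and $\tilde f=P_h*U^{\rho'}$. Since $\Lambda_h-\pi h$ has mean zero, $\tilde f-f=\Lambda_h''*\Psi$. Hence $|\tilde f-f|\le\pi\|\Psi\|_\infty/h$. Using \eqref{eq:poisson} for both measures, and $f\le\sup U^\rho$, we get
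\[
\sup U^{\rho'}-\tilde f(x)\le\sup U^\rho-U^\rho(x)+2\pi rh+2\pi\|\Psi\|_\infty/h .
\]
The left side equals $\int P_h(x-t)\big(\sup U^{\rho'}-U^{\rho'}(t)\big)\,dt$, and the integrand is nonnegative. The set $J^h$ contains an arc of length $h$ whose points are all within $3h$ of $x$. On that arc $P_h(x-t)\ge1/(10\pi h)$. So the left side is at least $\dfc_{J^h}(\rho')/(10\pi)$. \qed

\paragraph{Lemma \ref{lem:cheb}.}
Center $J$ at $0$, and let $B(t)=T_p\big(\cos\pi t/\cos\frac{\pi\ell}2\big)^2$, where $T_p$ is the Chebyshev polynomial. Then $B$ is a trigonometric polynomial of degree $p$ with $p$ double zeros off $J$, and $B\le1$ off $J$. On $J^h$,
\[
\cos\pi t-\cos\tfrac{\pi\ell}2=2\sin\tfrac\pi2(\tfrac\ell2+t)\,\sin\tfrac\pi2(\tfrac\ell2-t)\ge2(\tfrac\ell2+t)(\tfrac\ell2-t)\ge h\ell .
\]
For $0\le x\le1/4$ we have $T_p(1+x)\ge\frac12(1+\sqrt{2x})^p\ge\frac12e^{p\sqrt x}$. This gives the lower bound on $B$.

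Let $Z_p$ be the counting measure of the $p$ distinct zeros of $B$. For large $p$, put $\theta=\dfc_{J^h}(\rho)/(p\sqrt{h\ell}-\log2)$. The potential of $\rho+\theta Z_p$ is $U^\rho+\frac\theta2\log B$ plus a constant. Its supremum on $J^h$ is at least its supremum off $J$. Hence $\sigma_J(\rho)\le\rho(\T)+\theta p$, and letting $p\to\infty$ gives \eqref{eq:boost}. \qed

\paragraph{Proposition \ref{prop:count}.}
Lift the measures periodically to $\R$, and define
\[
F(t)=\sup_{y\le t}\Big[(\omega-\rho)\big((y,t]\big)-\frac{t-y}h\Big].
\]
This function is periodic. Cutting $(y,t]$ into $\lceil(t-y)/h\rceil$ pieces shows that $0\le F\le1$. If $A$ is a distribution function of $\omega-\rho-dt/h$, then $F(t)=A(t)-\inf_{y\le t}A(y)$. So $F-A$ is nondecreasing, that is, $F'\ge\omega-\rho-dt/h$.

Put $\Psi(t)=-\int_0^h(1-y/h)F(t+y)\,dy$. Then $|\Psi|\le h/2$ and
\[
\Psi''=F'-\frac{F(\cdot+h)-F}h\ge\omega-\rho-\frac{2\,dt}h .
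\]
Thus $\rho'=\rho+\Psi''+2\,dt/h$ dominates $\omega$ and has mass at most $r+2/h$. Lemma~\ref{lem:transfer} gives $\dfc_{J^h}(\rho')\le C(\dfc_J(\rho)+rh+1)$. We conclude with \eqref{eq:boost} and $1/\sqrt{h\ell}\le1/h$. \qed

\section{Proof of Lemma \ref{lem:disc}}\label{app:disc}

Add $\gamma\,dt$ to $\rho$, where $\gamma\in[1/h,1/h+1)$ makes the total mass an integer. Let $\rho_1$ be the balayage of the sum onto $\Gamma=\T\setminus J$. Then $\dfc_J(\rho_1)=0$, $\rho_1(\T)\le r+2/h$, and $\rho_1-\nu\ge dt/h$ on $\Gamma$.

Identify $\Gamma$ with a real interval. Cut $\rho_1-\nu$, from left to right, into probability measures $\tau_i$, splitting atoms when needed. They are carried by closed intervals with disjoint interiors, each of length at most $h$. Let $z_i\in\Gamma$ be the barycenter of $\tau_i$. The function
\[
\Psi_i(t)=(t-z_i)_+-\int(t-y)_+\,d\tau_i(y)
\]
vanishes outside the interior of the $i$th interval. It satisfies $|\Psi_i|\le h$ and $\Psi_i''=\delta_{z_i}-\tau_i$.

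Apply Lemma~\ref{lem:transfer} to $\rho_1$ and $\rho'=\nu+\sum_i\delta_{z_i}$, with $\Psi=\sum_i\Psi_i$. It gives $\dfc_{J^h}(\rho')\le C(1+rh)$. The square $A=\exp\big(2(U^{\rho'}-\sup U^{\rho'})\big)$ has the required properties. \qed

\section{Proof of Lemma \ref{lem:step}}\label{app:step}

We may assume that $G$ has order exactly $m$. Represent its points $z_1,\dots,z_m$ in $[b,a+1]$, an interval of length less than $1$. By Hermite interpolation, there is a real polynomial $P$ of degree at most $m$ such that, for $H(t)=t+P(t)$, the function $H-1$ vanishes on the multiset
\[
\{z_1,z_1,\dots,z_m,z_m,b\}.
\]
Then $\varphi=(H-1)/G$ is analytic on $(a,b+1)$, and $\varphi(b)=0$.

\paragraph{Part (a).}
Fix $x\in J$. Since $H(x+1)=H(x)+1$,
\begin{equation}\label{eq:phi}
\varphi(x+1)-\varphi(x)=1/G(x)>0 .
\end{equation}
We claim that $\varphi$ is injective on $[x,x+1]$. Suppose that it takes a value $\gamma$ twice. By \eqref{eq:phi}, the two points are not both endpoints. Then $H-1-\gamma G=G(\varphi-\gamma)$ has at least $2m+2$ zeros, counted with multiplicity, in an interval of length less than $1$. Its derivative has at least $2m+1$ zeros there. This is impossible, because the derivative is a polynomial of degree at most $m$ with mean $1$.

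So $\varphi$ increases on $[x,x+1]$, and $\varphi(x)<0<\varphi(x+1)$. These two inequalities say that $0<H(x)<1$. By \eqref{eq:phi}, we also have $0\le\varphi\le1/G(x)$ on $[b,a+1]$. Taking the infimum over $x\in J$ gives $0\le H-1\le G$ on that interval.

By Rolle's theorem, $H'$ has $2m$ zeros in $[b,a+1]$, so it has none in $J$. Since $H<1=H(b)$ on $J$, the function $H$ increases there.

\paragraph{Part (b).}
We have $H(a)=H(a+1)-1\le G(a)<1/2$, so $H(\xi)=1/2$ for some $\xi\in J$. On $[a,a+1]$ we have $0\le H\le2$. Hence the polynomial $H(t)-(t-a)$ is bounded by $2$ on $\R$, and by $2e^{2\pi m|\Im z|}$ on $\C$. It follows that $|H|$ and $|1-H|$ are at most $4e^{6\pi mh}$ on the disc $|z-\xi|\le3h$.

Since $|J|\ge4h$, either $\xi+2h\le b$ or $\xi-2h\ge a$. In the first case, let $\epsilon=1-H(\xi+h)$. By monotonicity, $|1-H|\le\epsilon$ on $[\xi+h,\xi+2h]$. Apply the two-constants theorem \cite[Section 4.3]{Ran} in the disc slit along this segment. It gives
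\[
\tfrac12=|1-H(\xi)|\le\epsilon^{\vartheta}\big(4e^{6\pi mh}\big)^{1-\vartheta},
\]
where $\vartheta>0$ is the harmonic measure of the slit seen from $\xi$. By scaling, $\vartheta$ is an absolute constant. Thus $\epsilon\ge e^{-C_1(1+mh)}$, and $I=[\xi,\xi+h]$ works. In the second case, apply the same argument to $H$ on $[\xi-2h,\xi-h]$ and take $I=[\xi-h,\xi]$. \qed

\section{Proof of Theorem \ref{thm:geo}}\label{app:geo}

Let $\mathcal D$ be the Fourier multiplier with symbol $2|k|$. Then $\mathcal DU^\rho=\rho(\T)\,dt-\rho$, and for smooth $\phi$,
\[
\mathcal D\phi(t)=\text{p.v.}\int_\T\frac{\phi(t)-\phi(y)}{\sin^2\pi(t-y)}\,dy .
\]

Every open arc not contained in $\Omega_r(\omega)$ has $\omega(I)\le r|I|$. Hence $\omega\le r\,dt$ outside $\Omega_r(\omega)$. If $K\ne\T$ is a component, the same bound holds for every subarc of $K$ adjacent to one of its endpoints. Moreover, every compact subset of a component can be covered, with overlap at most two, by arcs satisfying $\omega(I)>r|I|$. Therefore
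\begin{equation}\label{eq:K}
r|K|/2\le\omega(K)\le r|K|,
\end{equation}
and the left inequality also holds if $K=\T$.

\paragraph{The bound $\beta\le C\sigma$.}
Let $J$ be a transition and $R>\sigma$. Choose $\rho\ge\nu$ of mass at most $R$ whose potential attains its maximum at a point $x\in\bar J$. Put $W=U^\rho(x)-U^\rho\ge0$. By \eqref{eq:poisson}, $P_y*W(x)\le\pi Ry$. Letting $y\to0$ gives
\begin{equation}\label{eq:W}
\int_\T\frac{W(t)}{|t-x|^2}\,dt\le\pi^2R .
\end{equation}

Let $r\ge8R$. Then $\Omega_r(\nu)\ne\T$ by \eqref{eq:K}. For a component $K$, take a smooth function $0\le\phi\le1$ supported in $K$, equal to $1$ on the middle three quarters of $K$, with $|\phi''|\le C/|K|^2$. Then $\mathcal D\phi\le C/|K|$ on $K$ and $\mathcal D\phi\le0$ off $K$. Each of the two remaining eighths of $K$ has mass at most $r|K|/8$, so
\[
\frac{r|K|}4\le\int\phi\,d\rho=\rho(\T)\int\phi+\int W\,\mathcal D\phi\le R|K|+\frac C{|K|}\int_KW .
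\]
Thus $\int_KW\ge cr|K|^2$. By \eqref{eq:W},
\[
\sum_K\frac{|K|^2}{(|K|+\dist(x,K))^2}\le\frac{CR}r .
\]
Take for $r$ a large absolute multiple of $R$, so that the right side is at most $1/100$. Then $|K|\le\dist(x,K)/9$ for all $K$, and $\Theta_r(\nu,x)\le1/81$.

Let $x_J$ be the midpoint of $J$. Each $K$ contains a spike $t_j$, and $|x-t_j|\le2|x_J-t_j|$. Hence $\dist(x_J,K)\ge(\frac12-\frac19)\dist(x,K)$, which gives $\Theta_r(\nu,x_J)\le1$.

\paragraph{The bound $\sigma\le C\beta$.}
We first describe one step of an iteration. Suppose that $\Theta_r(\omega,x)\le1$. For the components $K$ of $\Omega_r(\omega)$, write $d_K=\dist(x,K)\ge|K|$ and
\[
p_K(t)=\frac{|K|^2}{(|K|+\dist(t,K))^2},\qquad f=\sum_Kp_K .
\]

Fix a smooth cutoff $\chi\ge0$, supported in $[-\frac12,\frac12]$ and equal to $1$ near $0$. Let $\psi_a(t)=\chi(t/a)\log(a/|t|)\ge0$. On the line, the multiplier $2|\xi|$ maps $-\log|t|$ to $\delta_0$. It therefore maps $\psi_1$ to $\delta_0$ plus a smooth function that is $O(t^{-2})$ at infinity. After scaling and periodizing, we get $\mathcal D\psi_a\ge\delta_0-Ca(a+|t|)^{-2}$ on $\T$ for $a\le1/2$.

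Put $W=\sum_K(\omega|_K)*\psi_{|K|}\ge0$. The term of index $K$ has integral at most $Cr|K|^2$ by \eqref{eq:K}, and it is supported at distance at least $d_K/2$ from $x$. Hence
\[
\int_\T\frac{W(t)}{|t-x|^2}\,dt\le Cr,\qquad\omega\le\mathcal DW+r\,dt+C_0rf\,dt,
\]
with $C_0$ absolute. For a large absolute constant $A$, let $\omega_1=C_0r(f-A)_+\,dt$. Then
\begin{equation}\label{eq:iter}
\omega\le\mathcal DW+(1+C_0A)\,r\,dt+\omega_1 .
\end{equation}

We claim that $\Theta_{r/2}(\omega_1,x)\le1$. Let $K'$ be a component of $\Omega_{r/2}(\omega_1)$. By \eqref{eq:K}, the mean of $(f-A)_+$ on $K'$ is at least $1/(4C_0)$. Write $f=f_1+f_2$, where $f_1$ collects the terms with $|K|\le|K'|$.

We have $\int_{K'}f_1^2\le C|K'|$. Indeed, the terms with $\dist(K,K')\ge|K'|$ have a bounded sum on $K'$. The other arcs $K$ have total length at most $5|K'|$. For them we use $\int p_K\phi\le C\int_K\mathcal M\phi$ for $\phi\ge0$, where $\mathcal M$ is the Hardy--Littlewood maximal operator, and conclude by $L^2$ duality.

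Since $(f_1-A/2)_+\le f_1^2/(2A)$, a large $A$ forces $f_2>A/2$ somewhere on $K'$. Each term of $f_2$ varies by a factor at most $4$ on $K'$, so $f_2\ge A/8$ on all of $K'$. At a point $t\in K'$, the terms with $d_K>2|t-x|$ contribute at most $4\Theta_r(\omega,x)\le4$. For $A\ge64$ we obtain
\[
\sum_{|K|>|K'|,\ d_K\le2|t-x|}p_K(t)\ge\frac A{16}\qquad(t\in K').
\]
In particular this sum is not empty, so $|K'|\le2|t-x|$ on $K'$. It follows that $|t-x|\le3\dist(x,K')$ on $K'$, and
\[
\frac{|K'|^2}{\dist(x,K')^2}\le9\int_{K'}\frac{|K'|}{|t-x|^2}\,dt\le\frac{576}A\int_{K'}\sum_K\frac{|K|}{d_K^2}\,p_K(t)\,dt .
\]
Sum over $K'$ and use $\int p_K\le3|K|$. This gives $\Theta_{r/2}(\omega_1,x)\le1728/A$, and the claim follows for large $A$.

Now let $x$ be the midpoint of a transition $J$, with $\Theta_r(\nu,x)\le1$. Iterate \eqref{eq:iter} starting from $\omega=\nu$, halving $r$ at each step. The $j$th remainder has mass at most $2^{-j}r$, so it tends to zero. The sum $W_\infty\ge0$ of the successive functions $W$ satisfies $\int W_\infty(t)|t-x|^{-2}dt\le Cr$, and
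\[
\rho=\mathcal DW_\infty+2(1+C_0A)\,r\,dt\ge\nu .
\]
So $\rho$ is a positive measure of mass at most $Cr$, and $U^\rho=b-W_\infty$ almost everywhere for some constant $b$. By \eqref{eq:poisson}, $U^\rho\le b$ everywhere. The integral bound shows that $W_\infty$ has essential infimum $0$ on every neighborhood of $x$. Hence $\dfc_J(\rho)=0$ and $\sigma_J(\nu)\le Cr$.

The last assertion of the theorem follows from Theorem~\ref{thm:main} and \eqref{eq:low}. \qed

\section{Proof of Corollary \ref{cor:two}}\label{app:two}

By Corollary~\ref{cor:phase}, we must compute the critical masses of the limiting measures.

\paragraph{An explicit family.}
Use the variable $X=\sin^2\pi t$, and recall that $\sin\pi(t-y)\sin\pi(t+y)=\sin^2\pi t-\sin^2\pi y$. Let $\omega=\delta_{-y}+\delta_y$ with $d=\sin^2\pi y<1/2$. For $r>2$, set $\gamma=d+4(1-d)/r^2$.

The map $Y=\sqrt{(\gamma-X)/(1-X)}$ sends the complement of $[\gamma,1]$ in the Riemann sphere onto the right half-plane. It sends $\infty$ to $1$ and $d$ to $2/r$. Consider the combination of Green functions
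\[
v(X)=\frac r2\log\Big|\frac{1+Y}{1-Y}\Big|-\log\Big|\frac{Y+2/r}{Y-2/r}\Big| .
\]
Up to a constant, $v$ is the logarithmic potential of $\delta_d+\tau$, where $\tau$ has mass $r/2-1$ and density
\[
\frac r{2\pi}\,\frac1{X-d}\sqrt{\frac{X-\gamma}{1-X}}\ge0\qquad\text{on }[\gamma,1].
\]
Lifting $2(\delta_d+\tau)$ evenly to $\T$ gives a measure $\rho_r\ge\omega$ of mass $r$, with $U^{\rho_r}=v+\text{const}$. The measure $\rho_r-\omega$ has a bounded density, carried by the arc $\Gamma=\{\sin^2\pi t\ge\gamma\}$.

On $[\gamma,1]$ we have $v=0$. On $(d,\gamma)$ we have $v=r\artanh Y-2\artanh(rY/2)\le0$, by convexity of $\artanh$. On $[0,d)$ we have $v=r\artanh Y-2\artanh(2/(rY))$, which is largest at $X=0$.

\paragraph{Optimality.}
Suppose that $v\le0$ on $[0,1]$ and that $\bar J\cap\Gamma=\emptyset$. We show that $\sigma_J(\omega)\ge r$. Let $\rho\ge\omega$ have mass $r'<r$. Let $g_\Gamma$ be the potential of the equilibrium measure of $\Gamma$, normalized to vanish on $\Gamma$. It is positive off $\Gamma$. The function
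\[
(U^\rho-\sup U^\rho)+(r-r')g_\Gamma-v
\]
is, up to a constant, the potential of a signed measure of total mass zero whose negative part is carried by $\Gamma$. It extends to an upper semicontinuous function on the Riemann sphere that is subharmonic off $\Gamma$. It is at most $0$ on $\Gamma$, hence everywhere by the maximum principle. Therefore $\dfc_J(\rho)\ge(r-r')\min_{\bar J}g_\Gamma>0$.

\paragraph{Two clusters.}
Take $y=D/2$ and $J=(-D/2,D/2)$. The equation $v(0)=0$ is \eqref{eq:two}, with $\zeta=\sqrt\gamma$. It has a root, because $v(0)\to\log\frac d{1-d}<0$ as $r\downarrow2$ and $v(0)\to\infty$ as $r\to\infty$. At a root, the potential of $\rho_r$ attains its maximum both in $J$ and in the other transition, which contains $\Gamma$. Together with optimality, this shows that the critical mass equals $r$. In particular the root is unique.

Let $x=r\zeta/2$, so that $x^2=1+d(r^2/4-1)$. Equation \eqref{eq:two} gives $x\le\artanh(1/x)$, so $x$ is bounded. As $D\to0$ we have $r\to\infty$ by \eqref{eq:low}, and thus $\zeta\to0$. Then \eqref{eq:two} forces $x\to x_0$, where $x_0=\artanh(1/x_0)=1.19967\ldots$. Hence $(\pi Dr/4)^2\to x_0^2-1$.

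\paragraph{One cluster and one spike.}
Take $y=0$, so that $\omega=2\delta_0$ and $v\le0$ for every $r>2$. Let $J=(0,D)$. The arc $\Gamma$ meets $J$ if $r>2/\sin\pi D$, and it misses $\bar J$ if $r<2/\sin\pi D$. So $\sigma_J(\delta_0)=1/\sin\pi D$. The other transition contains $1/2$, where $U^{\delta_0}$ is maximal, so its critical mass is $1$. \qed

\end{document}
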